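\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PSiL}{\mathrm{P\Sigma L}}

\begin{document}
\title{The principal $p$-blocks with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, we classify the finite groups whose principal $p$-block has exactly two simple modules, and we list the Cartan matrices of these blocks. The case of one simple module is Brauer's characterization of $p$-nilpotent groups, and the $p$-solvable case goes back to Ninomiya and Wada. The classification of finite simple groups is used.
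\end{abstract}
\maketitle

\section{Introduction}

A recurring theme in Brauer's problems \cite{Bra63} is that the numerical invariants of a $p$-block should reflect the structure of the group. The two basic invariants of a block $B$ are the numbers $k(B)$ and $\ell(B)$ of its irreducible ordinary and Brauer characters. For the principal block, small values of $k(B)$ are well understood. The Sylow $p$-subgroups were determined for $k(B)=2,3,4,5$ in \cite{Bra82}, \cite{Bel90}, \cite{KS21} and \cite{RSV21}, respectively, and a recent preprint bounds the defect of any block in terms of $k(B)$ \cite{Fan26}.

Much less is known about $\ell(B)$, which does not bound the order of a Sylow $p$-subgroup. By a theorem of Brauer, the principal block of $G$ has one simple module if and only if $G$ is $p$-nilpotent. Blocks of $p$-solvable groups with two simple modules were studied by Ninomiya and Wada \cite{NW91}. As far as we know, the groups whose principal block has two simple modules have not been determined beyond the $p$-solvable case. We determine them here. Since $G$ and $G/O_{p'}(G)$ have the same principal block, there is no loss in assuming $O_{p'}(G)=1$.

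\begin{Theorem}\label{Main}
Let $G$ be a finite group with $O_{p'}(G)=1$ and principal $p$-block $B$. Set $K:=O^p(G)$ and $L:=O^{p'}(K)$, and let $R\in\Syl_p(L)$. Then $\ell(B)=2$ if and only if one of the following holds.
\begin{enumerate}
\item[\rm(i)] $G/O_p(G)$ is one of the following groups, all actions being faithful:
\begin{itemize}
\item $C_2$, where $p$ is odd;
\item $(C_2)^n\rtimes C_p$, where $p=2^n-1$;
\item $C_r\rtimes C_{r-1}$, where $p=2$ and $r$ is a Fermat prime;
\item $(C_3)^2\rtimes T$, where $p=2$ and $T$ is $C_8$, $Q_8$ or $SD_{16}$.
\end{itemize}
\item[\rm(ii)] $p$ is odd, $K=L\,C_K(R)$, and $L$ is one of the following simple groups:
\begin{itemize}
\item $\PSL_2(q)$ with $p\mid q^2-1$, or $\PSL_3(q)$ with $p\mid q+1$;
\item $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$ with $p\mid q-1$;
\item $J_1$ with $p\in\{3,5\}$, or $J_3$ with $p=5$.
\end{itemize}
\item[\rm(iii)] $p=2$, $K=L\,C_K(R)$, the group $L$ is quasi-simple with $L/Z(L)\cong\PSL_2(q)$ for some odd $q\geq5$, and the image of $G$ in $\mathrm{Aut}(\PSL_2(q))$ is not contained in $\PSiL_2(q)$.
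\end{enumerate}
\end{Theorem}

In particular, such a group has at most one non-abelian composition factor. The Cartan matrices fall into four families.

\begin{Theorem}\label{Cartan}
Let $B$ be the principal $p$-block of a finite group with Sylow $p$-subgroup $P$, and suppose that $\ell(B)=2$. Then there are powers $u,t$ of $p$ with $ut=|P|$ such that $u^{-1}C_B$ is one of the matrices
\[
{\rm(a)}\ \frac1{s+1}\begin{pmatrix}t+s^2&t-s\\t-s&t+1\end{pmatrix},\qquad
{\rm(b)}\ \begin{pmatrix}2&1\\1&(t+1)/2\end{pmatrix},
\]
\[
{\rm(c)}\ \begin{pmatrix}4&2\\2&t/4+1\end{pmatrix},\qquad
{\rm(d)}\ \begin{pmatrix}t&t/2\\t/2&t/4+1\end{pmatrix}.
\]
In {\rm(a)}, $s$ is a power of $p$, $s+1$ is a power of a prime different from $p$, and $t\geq ps$. In {\rm(b)}, $p$ is odd and $t\geq5$. In {\rm(c)} and {\rm(d)}, $p=2$ and $t\geq8$.
\end{Theorem}

This answers two questions on Cartan matrices for the blocks in hand. Sambale \cite{Sam17a} asked whether the Cartan matrix of a block is always indecomposable as an integral quadratic form. Kiyota, Murai and Wada \cite{KMW02} conjectured that if the largest eigenvalue is an integer, then the eigenvalues are the elementary divisors.

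\begin{Corollary}\label{Cor}
Let $B$ be a principal block with $\ell(B)=2$.
\begin{enumerate}
\item[\rm(i)] There is no $X\in\mathrm{GL}_2(\mathbb Z)$ for which $X^{\mathrm t}C_BX$ is diagonal.
\item[\rm(ii)] The largest eigenvalue of $C_B$ is an integer if and only if the eigenvalues of $C_B$ are its elementary divisors. This happens exactly in case {\rm(a)} with $s=1$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
Theorem \ref{Main}(i) is essentially known (see \cite{NW91}), and special cases of Corollary \ref{Cor} are in \cite{KMW02,Sam17a}. We do not answer Sambale's question for other blocks, and the conjecture of Kiyota, Murai and Wada is false in general \cite{Sam17b}. The blockwise Alperin weight conjecture, whose proof was announced in \cite{OAI26}, expresses $\ell(B)$ in local terms; it is not used here. The reduction through a normal subgroup of the form $N\,C_G(Q)$, combined with the theorem of Alperin and Dade, is used for ordinary characters in \cite[Lemmas 2.6 and 6.5]{KS21}.
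\end{Remark}

\begin{Notation}
All groups are finite, and blocks and Brauer characters refer to the prime $p$. We denote the principal block of $G$ by $B_0(G)$. For a block $B$, we denote by $\IBr(B)$ the set of its irreducible Brauer characters and by $C_B$ its Cartan matrix. In a principal block the trivial character is listed first. A component is a subnormal quasi-simple subgroup. We write $E(G)$ for the product of the components and $F^*(G)$ for the generalized Fitting subgroup, so that $C_G(F^*(G))\leq F^*(G)$. The group $\PSiL_2(q)$ is the extension of $\PSL_2(q)$ by its field automorphisms, and $\St$ is the Steinberg character. Other notation follows \cite{Nav98}.
\end{Notation}

In \S2 we collect the tools. Groups without components are treated in \S3, and simple groups in \S4. The proof of Theorem \ref{Main} is completed in \S5. Theorem \ref{Cartan} and Corollary \ref{Cor} are proved in \S6.

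\section{Preliminaries}

We begin with standard facts on normal subgroups.

\begin{Lemma}\label{Normal}
Let $N\trianglelefteq G$ and $Q\in\Syl_p(N)$. Set $B:=B_0(G)$ and $b:=B_0(N)$.
\begin{enumerate}
\item[(i)] Every element of $\IBr(b)$ lies under an element of $\IBr(B)$. Hence $\ell(B)$ is at least the number of $G$-orbits on $\IBr(b)$.
\item[(ii)] If $C_G(Q)\leq N$, then $\IBr(G/N)\subseteq\IBr(B)$.
\item[(iii)] If $G/N$ is a $p$-group, then $\IBr(B)$ is in bijection with the set of $G$-orbits on $\IBr(b)$. If $\varphi,\psi\in\IBr(B)$ lie over $\theta,\eta\in\IBr(b)$, respectively, then
\[
c_{\varphi\psi}=\sum_{gN\in G/N}c_{\theta^g\eta}.
\]
\item[(iv)] If $G/N$ is a $p'$-group and $G=N\,C_G(Q)$, then restriction is a bijection $\IBr(B)\to\IBr(b)$ which preserves the Cartan invariants.
\item[(v)] If $N$ is a central $p$-subgroup, then $\IBr(B)=\IBr(B_0(G/N))$ and $C_B=|N|\,C_{B_0(G/N)}$.
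\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (i) and (v) are in \cite[Chapter 9]{Nav98}, and (iv) is the theorem of Alperin and Dade \cite{Alp76,Dad77}.

(ii) A block covering $b$ has a defect group $D$ containing $Q$, so that $C_G(D)\leq N$. The block is therefore regular with respect to $N$, and it equals $b^G=B$ (see \cite[Chapter 9]{Nav98}). Every element of $\IBr(G/N)$ belongs to a block covering $b$.

(iii) Here $B$ is the only block covering $b$. By Green's theorems \cite[Chapter 8]{Nav98}, a unique $\varphi\in\IBr(G)$ lies over a given $\theta$. Its restriction to $N$ is the sum of the distinct conjugates of $\theta$, and its projective indecomposable character is $\Phi_\varphi=(\Phi_\theta)^G$. Thus $c_{\varphi\psi}$ is the multiplicity of $\eta$ in $(\Phi_\varphi)_N=\sum_{gN}\Phi_{\theta^g}$.
\end{proof}

The next lemma lets us work with ordinary characters.

\begin{Lemma}\label{Three}
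Let a group $A$ act on $S$, with two orbits on $\IBr(B_0(S))$. Take any three $A$-invariant characters of $S$ whose irreducible constituents all lie in $B_0(S)$. Then their restrictions to the $p$-regular elements are linearly dependent.
\end{Lemma}

\begin{proof}
Each restriction is a linear combination of the two orbit sums.
\end{proof}

\begin{Lemma}\label{Unip}
Let $\mathbf G$ be a simple algebraic group with a Steinberg endomorphism $F$. Let $\psi\neq0$ be a sum of unipotent characters of $\mathbf G^F$ other than $1$ and $\St$. Then the restrictions of $1$, $\St$ and $\psi$ to the unipotent elements are linearly independent.
\end{Lemma}

\begin{proof}
We use basic Deligne--Lusztig theory \cite{DM91}. Suppose that $f:=a\cdot1+b\cdot\St+c\,\psi$ vanishes on the unipotent elements, and let $\mathbf T$ be an $F$-stable maximal torus. By the character formula, $\sum_{\theta\in\Irr(\mathbf T^F)}R_{\mathbf T}^{\mathbf G}(\theta)$ vanishes on all other elements, so it is orthogonal to $f$. Unipotent characters are orthogonal to $R_{\mathbf T}^{\mathbf G}(\theta)$ for $\theta\neq1$. Hence $\langle f,R_{\mathbf T}^{\mathbf G}(1)\rangle=0$ for every $\mathbf T$. Both $1$ and $\St$ are linear combinations of the $R_{\mathbf T}^{\mathbf G}(1)$, so $a=b=0$. Evaluation at the identity gives $c=0$.
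\end{proof}

\begin{Lemma}\label{PSL2}
Let $p=2$ and $S:=\PSL_2(q)$ with $q\geq5$ odd, and set $m:=|S|_2/4$. Then $\IBr(B_0(S))=\{1,\theta_1,\theta_2\}$, and the Cartan matrix is
\[
\begin{pmatrix}4m&2m&2m\\2m&m+1&m\\2m&m&m+1\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}2&1&1\\1&m+1&m\\1&m&m+1\end{pmatrix},
\]
according as $q\equiv1$ or $3\pmod4$. An automorphism of $S$ interchanges $\theta_1$ and $\theta_2$ if and only if it lies outside $\PSiL_2(q)$.
\end{Lemma}

\begin{proof}
The matrices follow from the decomposition numbers in \cite{Bur76}. The two characters of degree $(q\pm1)/2$ reduce to $1+\theta_1$ and $1+\theta_2$ in the first case, and to $\theta_1$ and $\theta_2$ in the second. So $\theta_1$ and $\theta_2$ agree except on the two classes of non-trivial unipotent elements, where their values are interchanged. These two classes are fixed by field automorphisms and swapped by an outer diagonal automorphism.
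\end{proof}

\section{What holds if $G$ has no component}

This section deals with case (i) of Theorem \ref{Main}.

\begin{Lemma}\label{NoComp}
Suppose that $O_{p'}(G)=1$. If $E(G)=1$ and $\ell(B_0(G))=2$, then Theorem {\rm\ref{Main}(i)} holds. Conversely, Theorem {\rm\ref{Main}(i)} implies $\ell(B_0(G))=2$.
\end{Lemma}

\begin{proof}
In both situations $F^*(G)=O_p(G)$, so $G$ has only one block. Hence $\ell(B_0(G))$ is the number of $p$-regular classes of $H:=G/O_p(G)$. Every group listed in (i) has two such classes, which gives the converse.

Suppose that $H$ has two $p$-regular classes. Then only one prime $r\neq p$ divides $|H|$, so $H$ is solvable by Burnside's theorem. Since $O_p(H)=1$, a minimal normal subgroup $N$ is elementary abelian of order $r^n$. It contains all $p$-regular elements, so $H=N\rtimes T$ for a $p$-group $T$. The action of $T$ is transitive on $N\setminus\{1\}$, and it is faithful because $C_T(N)\leq O_p(H)$. Thus $r^n-1=p^k$ for some $k\geq0$.

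The solutions of this equation are well known. If $k=0$, then $H=C_2$. If $k>0$ and $p$ is odd, then $r=2$ and $p=2^n-1$; as $|\mathrm{GL}_n(2)|_p=p$, we get $T=C_p$. If $p=2$, then either $n=1$ and $T=C_{r-1}$, or $r^n=9$. In the last case $T$ is a transitive $2$-subgroup of $\mathrm{GL}_2(3)$, that is, $C_8$, $Q_8$ or $SD_{16}$.
\end{proof}

\begin{Lemma}\label{SolvCartan}
In case {\rm(i)} of Theorem {\rm\ref{Main}}, the Cartan matrix is of type {\rm(a)} in Theorem {\rm\ref{Cartan}}.
\end{Lemma}

\begin{proof}
Write $V:=O_p(G)$ and $G/V=N\rtimes T$ as above, and set $s:=|N|-1$. Let $x\neq1$ be a $p$-regular element of $G$. The non-trivial irreducible Brauer character restricts to $N$ as the sum of all non-trivial linear characters. So it takes the values $s$ and $-1$ at $1$ and $x$.

Set $u:=|C_G(x)|_p$ and $t:=|G|_p/u$. Since $C_G(x)/C_V(x)\cong C_{G/V}(xV)$, we have
\[
|C_G(x)|=(s+1)u,\qquad t=s\,|V:C_V(x)|.
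\]
As $C_G(V)\leq V$, it follows that $t\geq ps$. The orthogonality relations give
\[
C_B^{-1}=\frac1{(s+1)ut}\begin{pmatrix}1&s\\s&s^2\end{pmatrix}
+\frac1{(s+1)u}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},
\]
and the assertion follows on inverting this matrix.
\end{proof}

\section{What holds for simple groups}

The aim of this section is the following theorem.

\begin{Theorem}\label{Simple}
Let $S$ be a non-abelian simple group, and let $A$ be a $p$-group of automorphisms of $S$ with exactly two orbits on $\IBr(B_0(S))$. If $p$ is odd, then $S$ is one of the groups listed in Theorem {\rm\ref{Main}(ii)}. If $p=2$, then $S\cong\PSL_2(q)$ for some odd $q\geq5$.

Conversely, each group listed in Theorem {\rm\ref{Main}(ii)} has cyclic Sylow $p$-subgroups, and its principal block has two simple modules.
\end{Theorem}

\begin{Hypothesis}
Until the proof of Theorem \ref{Simple}, $S$ and $A$ are as in its first sentence. In particular $p$ divides $|S|$. We regard
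\[
\mathfrak A_5\cong\PSL_2(4),\quad \PSL_3(2),\quad \mathfrak A_6,\quad {}^2G_2(3)',\quad G_2(2)',\quad \PSU_4(2)
\]
only as $\PSL_2(5)$, $\PSL_2(7)$, $\PSL_2(9)$, $\PSL_2(8)$, $\PSU_3(3)$ and $\mathrm{PSp}_4(3)$, respectively. The Tits group is counted as sporadic.
\end{Hypothesis}

\begin{Lemma}\label{Cyclic}
If $R\in\Syl_p(S)$ is cyclic, then $|N_S(R):C_S(R)|=2$.
\end{Lemma}

\begin{proof}
By \cite{Dad66}, $\ell(B_0(S))$ equals $e:=|N_S(R):C_S(R)|$, which divides $p-1$. The length $e-1$ of the orbit of non-trivial characters is thus a power of $p$ smaller than $p$.
\end{proof}

\begin{Lemma}\label{Alt}
$S$ is not an alternating group $\mathfrak A_n$ with $n\geq7$.
\end{Lemma}

\begin{proof}
Suppose that it is, so that $A\leq\mathfrak S_n$. The number $\ell(B_0(\mathfrak S_n))$ counts the $(p-1)$-tuples of partitions of total size $w:=\lfloor n/p\rfloor$ (see \cite[\S6.2]{JK81}). If $p=2$, then $w\geq3$, so this number is at least $3$. By Lemma \ref{Normal}(iii), $\mathfrak S_n$ then has at least three orbits on $\IBr(B_0(S))$, a contradiction.

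If $p$ is odd, then $A$ consists of inner automorphisms. Hence $\ell(B_0(S))=2$ and $\ell(B_0(\mathfrak S_n))\leq4$. This forces $w=1$ and $p\leq5$, so $p=5$ and $7\leq n\leq9$. But then a $5$-cycle is conjugate in $S$ to all its non-trivial powers, contrary to Lemma \ref{Cyclic}.
\end{proof}

\begin{Lemma}\label{Spor}
If $S$ is sporadic, then $(S,p)$ is $(J_1,3)$, $(J_1,5)$ or $(J_3,5)$.
\end{Lemma}

\begin{proof}
We have $|\Out(S)|\leq2$. The numbers $\ell(B_0(S))$ are determined by the ordinary character tables; we quote them from \cite{Atlas,ModAtlas}. If $p$ is odd, we need $\ell(B_0(S))=2$, which holds exactly for the three pairs named.

If $p=2$, we need $\ell(B_0(S))\leq3$. This holds only for $M_{11}$, $M_{12}$ and ${}^2F_4(2)'$. The Brauer character degrees in their principal blocks are $1,10,44$ for the first two groups and $1,26,246$ for the third. So there are three orbits in each case.
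\end{proof}

\begin{Lemma}\label{Def}
If $S$ is of Lie type in characteristic $p$, then $S=\PSL_2(5)$.
\end{Lemma}

\begin{proof}
The only blocks of $S$ are the principal block and the block of the Steinberg character \cite[Theorem 6.18]{CE04}. So $A$ has three orbits on $\IBr(S)$. By Brauer's permutation lemma, it also has three orbits on the $p$-regular classes. Hence the $p$-regular elements of $S$ have at most three different orders, and $|S|$ has only three prime divisors. The simple groups with three prime divisors are
\[
\PSL_2(q)\ (q=5,7,8,9,17),\quad \PSL_3(3),\quad \PSU_3(3),\quad \mathrm{PSp}_4(3)
\]
(see \cite{Her68}). The group $\PSL_2(8)$ has elements of orders $1,3,7,9$. Each of the remaining groups, except $\PSL_2(5)$, has odd characteristic $p$ and has elements of orders $1,2,4$ and $r$, for an odd prime $r\neq p$.
\end{proof}

We turn to non-defining characteristic. There we use the following consequence of Lemmas \ref{Three} and \ref{Unip}.

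\begin{Lemma}\label{NoThird}
Let $S$ be of Lie type in characteristic different from $p$. If $B_0(S)$ contains $\St$, then it contains no unipotent character other than $1$ and $\St$.
\end{Lemma}

\begin{proof}
Automorphisms permute the unipotent characters, and they fix $1$ and $\St$. Let $\psi$ be the sum over the $A$-orbit of a third unipotent character in $B_0(S)$. Unipotent elements are $p$-regular. So, by Lemma \ref{Unip}, the characters $1,\St,\psi$ contradict Lemma \ref{Three}.
\end{proof}

\begin{Lemma}\label{Cross}
Let $S$ be of Lie type in characteristic different from $p$, and not a Suzuki or Ree group. Then either $S=\PSL_2(q)$, or $p$ is odd and $S$ is $\PSL_3(q)$ with $p\mid q+1$ or $\PSU_3(q)$ with $p\mid q-1$.
\end{Lemma}

\begin{proof}
Write $S=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is simple and simply connected, and $F$ is a Frobenius map defining an $\mathbb F_q$-structure. Let $d$ be the order of $q$ modulo $p$ if $p$ is odd, and modulo $4$ if $p=2$. Since $p$ divides $|S|$, a Sylow $d$-torus is non-trivial. Let $\mathbf L$ be its centralizer, and set $W_d:=N_{\mathbf G^F}(\mathbf L)/\mathbf L^F$.

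The irreducible constituents of $R_{\mathbf L}^{\mathbf G}(1)$ are unipotent, and they are in bijection with $\Irr(W_d)$ \cite[Theorem 3.2]{BMM93}. They all lie in the principal block of $\mathbf G^F$ \cite[Th\'eor\`eme A]{Eng00}. As they are trivial on the center, they belong to $B_0(S)$.

Suppose that $|W_d|>2$. Then there are at least three constituents. If $\mathbf L$ is a torus, then $\St$ is one of them, contrary to Lemma \ref{NoThird}. So $\mathbf L$ is not a torus, that is, $d$ is not a regular number.

The numbers $1$ and $2$ are always regular, and $4$ is regular for $E_8$. Hence $d\geq3$ and $p\geq5$, and $p\neq5$ in type $E_8$. Thus $p$ is good for $\mathbf G$, and it does not divide $|Z(\mathbf G)^F|$. By \cite[Theorem A]{Gec93}, the restrictions of the unipotent characters to the $p$-regular elements are then linearly independent. Diagonal and field automorphisms fix every unipotent character \cite[Theorem 2.5]{Mal08}, and therefore so does $A$, because $p\geq5$. This contradicts Lemma \ref{Three}.

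So $|W_d|\leq2$. Let $d_i$ be the degrees of the Weyl group, let $\epsilon_i$ be the eigenvalues of the graph automorphism induced by $F$ on the corresponding invariants, and let $\zeta$ be a primitive $d$-th root of unity. Then $|W_d|$ is the product of those $d_i$ for which $\zeta^{d_i}=\epsilon_i$ (see \cite{LS99}). There is at least one such degree. Hence the degree $2$, which has $\epsilon_i=1$, is the only one, and $d\leq2$. The lists of degrees now leave only type $A_1$, type $A_2$ with $d=2$, and type ${}^2A_2$ with $d=1$.

Finally, let $p=2$ in one of the last two cases. Then all three unipotent characters lie in $B_0(S)$ \cite[Theorem 21.14]{CE04}, contrary to Lemma \ref{NoThird}.
\end{proof}

\begin{Lemma}\label{Ree}
Let $S$ be a Suzuki or Ree group in characteristic different from $p$. Then $p$ is odd, and $S$ is ${}^2B_2(q)$ or ${}^2G_2(q)$ with $p\mid q-1$.
\end{Lemma}

\begin{proof}
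For ${}^2F_4(q)$ with $q\geq8$, the principal block contains $\St$ and a further non-trivial unipotent character \cite{Mal90}. So Lemma \ref{NoThird} excludes these groups. For ${}^2G_2(q)$ with $p=2$, the group $\Out(S)$ has odd order and $\ell(B_0(S))=5$ \cite{LM80}, so this case is excluded too.

In the remaining cases a Sylow $p$-subgroup $R$ is cyclic. The index $|N_S(R):C_S(R)|$ is $2$ if $p\mid q-1$. Otherwise it is $4$ for ${}^2B_2(q)$ and $6$ for ${}^2G_2(q)$. Now apply Lemma \ref{Cyclic}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Simple}}]
The first assertion follows from Lemmas \ref{Alt}--\ref{Def}, \ref{Cross} and \ref{Ree}, by the classification of finite simple groups. Note that $\PSL_2(5)$ with $p=5$ appears in the list as $\PSL_2(4)$.

For the converse, a Sylow $p$-subgroup $R$ of each listed group is cyclic, and $|N_S(R):C_S(R)|=2$. For the groups of Lie type, $R$ lies in a cyclic maximal torus whose relative Weyl group has order $2$. For $J_1$ and $J_3$ see \cite{Atlas}. Hence $\ell(B_0(S))=2$ by \cite{Dad66}.
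\end{proof}

\section{What holds if $G$ has a component}

We now reduce the remaining case of Theorem \ref{Main} to Theorem \ref{Simple}.

\begin{Hypothesis}\label{Hyp}
Until the proof of Theorem \ref{Main}, we assume that $O_{p'}(G)=1$, that $E:=E(G)\neq1$, and that $B:=B_0(G)$ has $\ell(B)=2$. We fix $P\in\Syl_p(G)$, and we set
\[
N:=F^*(G)=O_p(G)E,\qquad Q:=P\cap N,\qquad Y:=O^p(C_G(Q)).
\]
\end{Hypothesis}

\begin{Lemma}\label{OneComp}
$E$ is quasi-simple, and $G$ has exactly two orbits on $\IBr(B_0(E))$.
\end{Lemma}

\begin{proof}
Since $O_{p'}(G)=1$, the group $Z(E)$ is a $p$-group, and $E/Z(E)=S_1\times\dots\times S_n$ with simple groups $S_i$ of order divisible by $p$. No $S_i$ is $p$-nilpotent, so $\ell(B_0(S_i))\geq2$ for all $i$. By Lemma \ref{Normal}(v), the elements of $\IBr(B_0(E))$ are the products $\theta_1\times\dots\times\theta_n$ with $\theta_i\in\IBr(B_0(S_i))$. The number of non-trivial factors is constant on $G$-orbits, and it takes each value from $0$ to $n$. So there are at least $n+1$ orbits, and Lemma \ref{Normal}(i) gives the assertion.
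\end{proof}

From now on we write $S:=E/Z(E)$.

\begin{Lemma}\label{pGroup}
$NY\trianglelefteq G$, and $G/NY$ is a $p$-group. Moreover, $P$ has exactly two orbits on $\IBr(B_0(S))$.
\end{Lemma}

\begin{proof}
By the Frattini argument, $G=N\,N_G(Q)$. So both $M:=N\,C_G(Q)$ and $NY$ are normal in $G$. Since $C_G(P\cap M)\leq C_G(Q)\leq M$, Lemma \ref{Normal}(ii) gives $\IBr(G/M)\subseteq\IBr(B)$. By Lemma \ref{Normal}(i), some element of $\IBr(B)$ lies over a non-trivial Brauer character of $E$, and it does not belong to $\IBr(G/M)$. Hence $G/M$ has just one irreducible Brauer character, so it is a $p$-group. As $M/NY$ is a $p$-group, so is $G/NY$.

Let $y$ be a $p'$-element of $C_G(Q)$. It centralizes the Sylow $p$-subgroup $P\cap E$ of $E$. By Lemma \ref{Normal}(iv), applied to $E\langle y\rangle$, it fixes every element of $\IBr(B_0(E))$. Such elements $y$ generate $Y$. Also $N$ induces inner automorphisms on $E$. Thus $NY$ acts trivially on $\IBr(B_0(E))=\IBr(B_0(S))$. The last assertion now follows from $G=NYP$ and Lemma \ref{OneComp}.
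\end{proof}

So Theorem \ref{Simple} applies to $S$.

\begin{Lemma}\label{Op}
$Y$ is a $p'$-group, and $O^p(G)=EY$.
\end{Lemma}

\begin{proof}
We first check that $\Out(S)$ has a normal $p$-complement; see \cite[\S2.5]{GLS98} for these groups. For $\PSL_3(q)$ and $\PSU_3(q)$, the outer diagonal automorphisms form a normal subgroup with abelian quotient. Its order is $\gcd(3,q-1)$ and $\gcd(3,q+1)$, respectively. This is prime to $p$, since $p$ is odd and divides $q+1$ and $q-1$, respectively. For all other groups in Theorem \ref{Simple}, $\Out(S)$ is abelian.

Suppose that $y\in Y$ induces an inner automorphism on $S$. Then it induces one on the quasi-simple group $E$, say conjugation by $e\in E$. Both $y$ and $e$ centralize $O_p(G)$, so $ye^{-1}\in C_G(N)\leq N$. Therefore $Y/(Y\cap N)$ embeds in $\Out(S)$. Being generated by $p'$-elements, it is a $p'$-group.

So a Sylow $p$-subgroup of $Y$ lies in $C_N(Q)$, hence in $Z(Q)$, and it is central in $Y$. By Burnside's transfer theorem, $Y$ is $p$-nilpotent. Since $O^p(Y)=Y$, it is a $p'$-group.

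Finally, $O_p(G)$ centralizes $EY$, so $EY$ is a normal subgroup of $p$-power index in $NY$. It is generated by $p'$-elements. Hence $EY=O^p(NY)=O^p(G)$ by Lemma \ref{pGroup}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Suppose that $\ell(B)=2$. If $E(G)=1$, then (i) holds by Lemma \ref{NoComp}. Otherwise Hypothesis \ref{Hyp} holds. By Lemma \ref{Op}, $K=EY$ and $K/E$ is a $p'$-group. Hence $L=E$, and $K=L\,C_K(R)$ for $R=P\cap E$, and so for every Sylow $p$-subgroup $R$ of $L$.

If $p$ is odd, then $S$ is in the list of (ii) and has cyclic Sylow $p$-subgroups. Its Schur multiplier therefore has order prime to $p$. Thus $Z(L)=1$, and (ii) holds. If $p=2$, then (iii) holds by Theorem \ref{Simple} and Lemmas \ref{PSL2} and \ref{OneComp}.

Conversely, (i) implies $\ell(B)=2$ by Lemma \ref{NoComp}. Suppose that (ii) or (iii) holds, and set $S:=L/Z(L)$. The group $Z(L)$ is a $p$-group, because $O_{p'}(G)=1$. By Lemma \ref{Normal}(iv) and (v), there is a $G$-equivariant bijection between $\IBr(B_0(K))$ and $\IBr(B_0(S))$. By Lemma \ref{Normal}(iii), $\ell(B)$ is the number of $G$-orbits on the latter set. This number is $2$, by Theorem \ref{Simple} in case (ii) and by Lemma \ref{PSL2} in case (iii).
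\end{proof}

\section{What holds for the Cartan matrix}

It remains to prove Theorem \ref{Cartan} and Corollary \ref{Cor}.

\begin{proof}[{\bf Proof of Theorem \ref{Cartan}}]
We may assume that $O_{p'}(G)=1$, and we go through the cases of Theorem \ref{Main}. Case (i) is Lemma \ref{SolvCartan}.

In case (ii), set $u:=|G:K|$ and $t:=|R|$. Lemma \ref{Normal}(iii) and (iv) give $C_B=u\,C_{B_0(L)}$. The Brauer tree of $B_0(L)$ is a path with two edges. The trivial character is at one end, and the exceptional multiplicity is $(t-1)/2$. If $t=3$, or if the exceptional vertex is in the middle, then $C_{B_0(L)}$ is of type (a) with $s=1$. Otherwise it is of type (b).

In case (iii), let $m$ be as in Lemma \ref{PSL2}, and set $u:=|G:K||Z(L)|/2$ and $t:=8m$. Exactly half of the elements of $G/K$ interchange $\theta_1$ and $\theta_2$. By Lemma \ref{Normal}(iii)--(v) and Lemma \ref{PSL2}, the matrix $u^{-1}C_B$ is
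\[
\begin{pmatrix}8m&4m\\4m&2m+1\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}4&2\\2&2m+1\end{pmatrix},
\]
according as $q\equiv1$ or $3\pmod4$. These are of types (d) and (c).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Cor}}]
Set $M:=u^{-1}C_B$. This matrix is integral; in case (a) this is because $uM$ and $(s+1)M$ are integral, and $u$ is prime to $s+1$. In every case $\det M=t$. The quadratic forms of the four matrices are
\[
\frac{t(x+y)^2+(sx-y)^2}{s+1},\qquad \frac{(2x+y)^2+ty^2}{2},
\]
\[
(2x+y)^2+\frac t4y^2,\qquad \frac t4(2x+y)^2+y^2.
\]
They take the values $s+1$, $2$, $t/4+1$ and $t/4+1$, respectively, and these are prime to $p$. So $M$ has elementary divisors $1$ and $t$.

(i) If $M$ were equivalent to a diagonal form, the diagonal entries would be $1$ and $t$. So it suffices to show that no form above takes the value $1$.

In case (a), the value is $(s+1)x^2$ if $x+y=0$. Otherwise it is at least $ps/(s+1)$, which exceeds $1$ because $s\geq2$ when $p=2$. In cases (b) and (c), the value is $2x^2$ or $4x^2$ if $y=0$, and it exceeds $1$ otherwise. In case (d), the value $1$ would require $2x+y=0$ and $y=\pm1$, which is impossible.

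(ii) In case (a) with $s=1$, the eigenvalues of $M$ are $1$ and $t$. Suppose that we are in another case, and that the largest eigenvalue of $C_B$ is an integer. Then the eigenvalues $\lambda\leq\mu$ of $M$ are positive integers with $\lambda\mu=t$.

In case (b), the trace is $(t+5)/2$. So $(\lambda-2)(\mu-2)=-1$ and $t=3$, a contradiction.

In the other three cases, the traces are
\[
\frac{2t+s^2+1}{s+1}\quad(s>1),\qquad \frac t4+5,\qquad \frac{5t}4+1.
\]
They are prime to $p$. Hence $\lambda=1$, and the trace equals $t+1$. This gives $t=s$, $3t=16$ and $t=0$, respectively, and none of these is possible.
\end{proof}

\end{document}
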